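\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*),itemsep=2pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\Rlim}{Rlim}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
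\newcommand{\fp}{\mathfrak{p}}

\begin{document}
\title[Noetherian rings and descendability]{Faithfully flat maps of Noetherian rings need not be descendable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a faithfully flat map of regular Noetherian domains that is not descendable. For a Noetherian algebra over a field of cardinality at least $\aleph_\omega$, with local rings essentially of finite type over extension fields, we show that the largest descendability exponent equals the Krull dimension.
\end{abstract}
\maketitle

\section{Introduction}
Descendable ring maps, studied by Balmer \cite{Balmer} and Mathew \cite{MathewGalois}, are those along which descent holds in a form that survives every exact functor; see \cite[\S11]{BS} and \cite[D.3]{SAG} for applications. For a faithfully flat map $A\to B$ of nonzero rings the condition is easy to state. Let $\eta_B\in\Ext^1_A(B/A,A)$ be the class of $0\to A\to B\to B/A\to0$. Following \cite{Zelich2}, define the \emph{exponent}
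\[e_A(B)=\sup\{n\ge0:\ \eta_B^{\otimes n}\neq0\}.\]
The map is descendable exactly when $e_A(B)<\infty$. We write $e(A)$ for the supremum of $e_A(B)$ over all faithfully flat $A$-algebras $B$.

Two upper bounds come from the projective dimension of flat modules: $e(A)\le\dim A$ if $A$ is Noetherian, and $e(A)\le m+1$ if $|A|\le\aleph_m$. In the other direction, Zelich \cite{Zelich1} found a non-descendable faithfully flat algebra over $k[x_1,x_2,\dots]$ for a very large algebraically closed field $k$. Aoki \cite{Aoki} found an example between Boolean rings of the least possible cardinality $\aleph_\omega$. Zelich \cite{Zelich2,ZelichThesis} also obtained examples of that cardinality, and maps of exponent $n$ in cardinality $\aleph_{n-1}$.

None of these non-descendable maps has a Noetherian source, and to our knowledge the Noetherian case has remained open.\footnote{See the discussion following \cite[Theorem 3.13]{MathewExamples}, where Mathew points out that the descendability of $A\to\prod_\fp A_\fp$ is unknown for Noetherian $A$ of infinite dimension.} We show that the bound by the Krull dimension is an equality for a large class of rings.

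\begin{theorem}[See \ref{cor:main}]\label{intro1}
Let $k$ be a field with $|k|\ge\aleph_\omega$. Let $A$ be a nonzero Noetherian $k$-algebra, each of whose local rings is essentially of finite type over an extension field of $k$. Then
\[e(A)=\dim A,\]
and this exponent is attained by $A\to\prod_\fm\widehat{A_\fm}$, the product being over the maximal ideals. In particular, all faithfully flat $A$-algebras are descendable if and only if $\dim A<\infty$.
\end{theorem}

Thus Nagata's infinite-dimensional Noetherian ring over $k$ has a non-descendable faithfully flat algebra, and the completion map $k[x_1,\dots,x_n]_{(x)}\to k[[x_1,\dots,x_n]]$ has exponent exactly $n$. A second construction makes the target Noetherian too, and answers Mathew's question.

\begin{theorem}[See \ref{cor:etale}]\label{intro2}
There is a faithfully flat, ind-\'etale map $A\to B$ of regular Noetherian domains of cardinality $\aleph_\omega$ that is not descendable. For the same ring $A$, the map $A\to\prod_{\fp\in\Spec A}A_\fp$ is not descendable.
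\end{theorem}

For polynomial rings and algebras of finite type we can compute the exponent over every ground field.

\begin{theorem}[See \ref{cor:exact}]\label{intro3}
Let $A$ be a nonzero algebra of finite type over a field, or a polynomial ring in infinitely many variables over a domain. Write $\max(|A|,\aleph_0)=\aleph_m$. Then $e(A)=\min(\dim A,m+1)$, where an infinite $m$ is read as $\infty$.
\end{theorem}

The cardinal $\aleph_\omega$ cannot be lowered in Theorems~\ref{intro1} and~\ref{intro2}. The hypothesis on the local rings cannot be dropped either: every field is contained in a Noetherian domain with $\dim A=\infty$ and $e(A)\le1$ (Proposition~\ref{prop:sharp}). For local rings over fields smaller than $\aleph_{\dim A}$ we determine the exponent only to within one (Remark~\ref{rem:gap}).

Theorems~\ref{intro2} and~\ref{intro3} use Zelich's indivisible sequences \cite{Zelich1}, together with a counting argument of the kind found in \cite{Aoki,Zelich2}. Those classes split over local rings, so Theorem~\ref{intro1} requires different ones. We obtain them from a $q$-difference equation, and control their products by a vanishing theorem for $\Ext$ (Theorem~\ref{thm:vanish}). That theorem is an analogue, for direct sums of complete modules, of the vanishing predicted by a conjecture of Gruson; for polynomial rings, the degree one case is due to Gruson and Thorup \cite{Thorup}.

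\section{The counterexamples}
\subsection{Preliminaries}
All rings are commutative. We use the following terminology.
\begin{enumerate}
\item A \emph{flat class} over $A$ is an element $\eta\in\Ext^1_A(G,A)$ with $G$ flat. Viewing flat classes as maps $G_i[-1]\to A$ in $D(A)$, we form their product $\eta_1\otimes\dots\otimes\eta_n\in\Ext^n_A(G_1\otimes\dots\otimes G_n,A)$. The empty product is $1$.
\item For an $A$-algebra $A'$ and flat $G$ we identify $\Ext^n_{A'}(G\otimes_AA',A')$ with $\Ext^n_A(G,A')$. Base change is then the map induced by $A\to A'$, and it preserves products.
\item An $A$-algebra $C$ \emph{splits} $\eta$ if $\eta$ maps to zero in $\Ext^1_A(G,C)$. A product of algebras that split $\eta$ also splits $\eta$.
\end{enumerate}
We quote four results.
\begin{theorem}\label{thm:known}
Let $A$ be a ring.
\begin{enumerate}
\item \cite[II.3.2.7]{RG} If $A$ is Noetherian, flat $A$-modules have projective dimension at most $\dim A$.
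\item \cite[7.10]{GJ} If $|A|\le\aleph_m$ with $m$ finite, flat $A$-modules have projective dimension at most $m+1$.
\item \cite{Hochster} A regular Noetherian domain containing a field is a direct summand, as a module, of each of its module-finite extension rings.
\item \cite[Lemma 1]{ET}, with dimension shifting. Let $j\ge1$, and let $X$ be the union of a continuous well-ordered chain of submodules starting at $0$. If $\Ext^j_A(Q,Y)=0$ for all successive quotients $Q$, then $\Ext^j_A(X,Y)=0$.
\end{enumerate}
\end{theorem}
Since $(B/A)^{\otimes n}$ is flat when $A\to B$ is faithfully flat, (i) and (ii) give the upper bounds of the introduction. Lower bounds will come from the next lemma.

\begin{lemma}\label{lem:basic}
Let $A\to B$ be faithfully flat.
\begin{enumerate}
\item If $B$ splits flat classes $\eta_1,\dots,\eta_n$ with nonzero product, then $e_A(B)\ge n$.
\item We have $e_A(B)\ge e_{A'}(B\otimes_AA')$ for every nonzero $A$-algebra $A'$.
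\item The supremum $e(A)$ is attained.
\item If $A$ is Noetherian, then $\widehat A:=\prod_\fm\widehat{A_\fm}$ is faithfully flat and splits every flat class. Hence $e(A)=e_A(\widehat A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), each $\eta_i$ is the pullback of $\eta_B$ along some map $G_i\to B/A$, so the product is a pullback of $\eta_B^{\otimes n}$. Part (ii) holds because the formation of $\eta_B$ commutes with base change. For (iii), a tensor product of faithfully flat algebras $B_j$ is faithfully flat and splits each $\eta_{B_j}$.

For (iv), products of flat modules over a Noetherian ring are flat, and no maximal ideal generates the unit ideal of $\widehat A$. Let $\Lambda$ be any complete Noetherian local $A$-algebra and $I$ the injective hull of its residue field. Then $\Lambda=\RHom_\Lambda(I,I)$, so for flat $G$ and $j>0$,
\begin{equation}\label{eq:matlis}
\Ext^j_A(G,\Lambda)=\Ext^j_\Lambda(G\otimes_AI,I)=0.
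\end{equation}
Thus $\widehat A$ splits every flat class, and (i) applies.
\end{proof}

\subsection{Cup-products over polynomial rings}
\begin{construction}\label{con:Z}
For elements $x_1,\dots,x_n$ of a ring $A$ and a subset $S\subset A$, put
\[Z(A;x,S)=\bigotimes_{i=1}^n\Big(A[x_i^{-1}]\times A[(1-sx_i)^{-1}:s\in S]\Big),\]
the tensor product being over $A$. This is a product of $2^n$ localizations of $A$. It is faithfully flat, because a prime containing $x_i$ contains no $1-sx_i$. Its formation commutes with base change.
\end{construction}

\begin{theorem}\label{thm:poly}
Let $K$ be a field, $n\ge1$, $R=K[x_1,\dots,x_n]$, and $S\subset K$ a subset with $|S|\ge\aleph_{n-1}$. There are flat classes $\eta_1,\dots,\eta_n$ over $R$ with nonzero product that are split by $Z(R;x,S)$ and by every local $R$-algebra.
\end{theorem}
\begin{proof}
Choose $S_i\subset S\setminus\{0\}$ with $|S_i|=\aleph_{i-1}$, and define
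\[d_i:R^{\oplus S_i}\to R\oplus R^{\oplus S_i},\qquad 1_s\mapsto\big(1,(1-sx_i)1_s\big).\]
At most one of the elements $1-sx_i$ vanishes in any given residue field of $R$. So the analogous map for a finite subset of $S_i$ is injective over every residue field, and is therefore split injective. Passing to the colimit, $d_i$ is injective with flat cokernel $G_i$. Let $\eta_i\in\Ext^1_R(G_i,R)$ be the pushout of this extension along $h_i:1_s\mapsto s$.

An algebra splits $\eta_i$ exactly when it contains a solution of the system
\[Y+(1-sx_i)Y_s=s\qquad(s\in S_i).\]
If $x_i$ is invertible, take $Y=x_i^{-1}$ and $Y_s=-x_i^{-1}$. If all $1-sx_i$ are invertible, take $Y=0$ and $Y_s=s/(1-sx_i)$. One of these cases occurs in each factor of $Z(R;x,S)$ and in each local $R$-algebra.

The tensor product of the two-term complexes $d_i$ is a free resolution of $\bigotimes G_i$, on which $\bigotimes\eta_i$ is represented by $\pm\bigotimes h_i$. Suppose this cocycle is a coboundary. Then for $s\in\prod S_i$ we have
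\[s_1\cdots s_n=\sum_{i=1}^n\big(f_i(s)+(1-s_ix_i)g_i(s)\big),\]
where $f_i(s),g_i(s)\in R$ and $f_i(s)$ does not depend on $s_i$. Evaluating at $x=(s_1^{-1},\dots,s_n^{-1})$ gives
\begin{equation}\label{eq:box}
s_1\cdots s_n=\sum_{i=1}^n\varphi_i(s),
\end{equation}
where $\varphi_i:\prod_j S_j\to K$ is a polynomial in $s_i^{-1}$ whenever the other coordinates are fixed.

We show by induction on $n$ that no such identity exists. For $n=1$ it would give a polynomial $p$ such that $up(u)-1$ has infinitely many roots, which is absurd. For $n>1$, let $K_1$ be the subfield generated by $S_1,\dots,S_{n-1}$ and by the coefficients of all the polynomials $\varphi_n(s_1,\dots,s_{n-1},-)$. It has cardinality $\aleph_{n-2}$, so some $\sigma\in S_n$ is transcendental over it. Choose a $K_1$-linear map $\lambda:K\to K_1$ with $\lambda(\sigma)=1$ and $\lambda(\sigma^{-j})=0$ for all $j\ge0$. Put $s_n=\sigma$ in \eqref{eq:box} and apply $\lambda$. The term $\varphi_n$ disappears, and we are left with an identity of the same form in $n-1$ variables.
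\end{proof}

\begin{corollary}\label{cor:exact}
Let $A$ be a nonzero algebra of finite type over a field $k$, or a polynomial ring in infinitely many variables over a domain. If $\max(|A|,\aleph_0)=\aleph_m$, then $e(A)=\min(\dim A,m+1)$.
\end{corollary}
\begin{proof}
The upper bound is Theorem~\ref{thm:known}. Let $n$ be an integer with $1\le n\le\min(\dim A,m+1)$.

In the finite type case, Noether normalization and Theorem~\ref{thm:known}(iii) give a subring $R=k[x_1,\dots,x_n]$ of $A$ with an $R$-linear retraction $A\to R$. Nonzero products of flat classes over $R$ therefore remain nonzero over $A$. If $k$ is infinite, then $|k|=\aleph_m$ and Theorem~\ref{thm:poly} provides such a product of length $n$. If $k$ is finite, then $n=1$ and we use any nonzero element of $\Ext^1_R(R[x_1^{-1}],R)=k[[x_1]]/k[x_1]$. Lemma~\ref{lem:basic} gives $e(A)\ge n$.

In the other case, write $A=A_0[x_1,\dots,x_n]$ with $A_0$ a domain of cardinality $\aleph_m$. By Theorem~\ref{thm:poly}, the algebra $Z(A;x,A_0)$ has exponent at least $n$ after base change to $\Frac(A_0)[x_1,\dots,x_n]$. Now use Lemma~\ref{lem:basic}(ii).
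\end{proof}

In particular, for any field $k$, the ring $k[x_1,x_2,\dots]$ has a non-descendable faithfully flat algebra if and only if $|k|\ge\aleph_\omega$. The polynomial ring over $\mathbb Z$ in $\aleph_\omega$ variables also has one.

\subsection{A vanishing theorem}
In this subsection $F$ is a field and $P=F[y]=F[y_0,\dots,y_n]$, with $n\ge1$.
\begin{definition}
A \emph{bigraded module} is a $P$-module $N=\bigoplus_{d,i\ge0}N_{d,i}$ on which the variables have bidegree $(0,1)$. We put
\[N^\flat=\bigoplus_d\prod_iN_{d,i}.\]
We call $N$ \emph{countably defined} if it is a direct sum of bigraded modules, each obtained by extension of scalars from some countable subfield of $F$. The \emph{depth} of $N$ is the least $j$ with $\Ext^j_P(P/(y),N)\neq0$, or $\infty$ if there is none.

A set $\Sigma$ of linear forms is \emph{generic} if the coefficients of all its members together form an algebraically independent family over the prime field. We write $P_\Sigma$ for the ring obtained by inverting the members of $\Sigma$.
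\end{definition}
The functor $N\mapsto N^\flat$ is exact. In a regular sequence we allow the final quotient to be zero. Since the grading is bounded below, a sequence of linear forms is regular on $N$ if and only if its higher Koszul homology vanishes. Regularity is therefore unaffected by an invertible linear change of the sequence. Both regularity of a given sequence and a lower bound on the depth pass to direct summands, extensions and filtered colimits, and both are insensitive to extension of the field. Dividing by a regular linear form lowers the depth by at most one.

\begin{theorem}\label{thm:vanish}
Let $r\ge0$, and let $\Sigma$ be a generic set with $|\Sigma|\ge\aleph_r$. Let $N$ be a countably defined bigraded module of depth at least $r+1$, on which any $r$ distinct members of $\Sigma$ form a regular sequence. Then
\[\Ext^r_P(P_\Sigma,N^\flat)=0.\]
\end{theorem}
The induction passes from $N$ to its restriction to the generic member of a pencil of hyperplanes. The next lemma describes the cokernel of that restriction.

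\begin{lemma}\label{lem:pencil}
Let $F$ be algebraically closed, and let $a,b$ be independent linear forms that form a regular sequence on a bigraded module $N$. Let $t$ be an indeterminate. There is an exact sequence of bigraded $P$-modules
\[0\to N\to (N\otimes_FF(t))/(a-tb)\to\bigoplus_\tau N_\tau\to0,\]
where $\tau$ runs over the nonzero linear combinations of $a,b$ up to scalars, and $N_\tau$ has an increasing exhaustive filtration by copies of $N/\tau N$. If $N$ is countably defined, so is each $N_\tau$.
\end{lemma}
\begin{proof}
Put $W=F[a,b]$ and $W'=(W\otimes_FF(t))/(a-tb)$. The middle term is $N\otimes_WW'$. Setting $t=a/b$ identifies $W'$ with the span of the homogeneous rational functions in $a,b$ of degree $\ge0$.

Two coprime binary forms of degrees $e_1,e_2$ generate an ideal containing all forms of degree $\ge e_1+e_2$. This gives a partial fraction decomposition
\[W'/W=\bigoplus_\tau C_\tau,\qquad C_\tau=W[\tau^{-1}]_{\ge0}/W.\]
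Filter $C_\tau$ by the order $e\ge1$ of the pole. The quotients are shifts of $(W/\tau)_{\ge e}$ generated in degree $0$. They are isomorphic to $W/\tau$, since this is a polynomial ring in one variable.

Each $\tau$ is regular on $N$, so $\Tor_1^W(N,W/\tau)=0$. We may therefore tensor these exact sequences with $N$ and take $N_\tau=N\otimes_WC_\tau$. The last assertion holds because $a$, $b$ and $C_\tau$ are defined over a finitely generated subfield.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanish}]
We use induction on $r$, for all fields at once. For $r=0$, the image of a map $P_\Sigma\to N^\flat$ lies in $\bigcap_i\ell^iN^\flat=0$, where $\ell$ is any member of $\Sigma$. Now let $r\ge1$, put $\kappa=\aleph_{r-1}$, and fix $\Sigma'\subset\Sigma$ of cardinality $\kappa$.

\emph{Step 1: the map $\Ext^r_P(P_\Sigma,N^\flat)\to\Ext^r_P(P_{\Sigma'},N^\flat)$ is injective.}
Well-order $\Sigma\setminus\Sigma'$, invert its members one at a time, and filter each step by the order of the pole. This gives a continuous filtration of $P_\Sigma/P_{\Sigma'}$ with quotients $P_{\Sigma''}/\ell$, where $\Sigma'\subset\Sigma''\subset\Sigma$ and $\ell\in\Sigma\setminus\Sigma''$. Since $\ell$ is regular on both $P_{\Sigma''}$ and $N^\flat$,
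\[\Ext^r_P(P_{\Sigma''}/\ell,N^\flat)\cong\Ext^{r-1}_P(P_{\Sigma''},(N/\ell N)^\flat).\]
The right side vanishes by induction. Theorem~\ref{thm:known}(iv) gives $\Ext^r_P(P_\Sigma/P_{\Sigma'},N^\flat)=0$, which proves the injectivity.

Let $\alpha$ lie in the image of this map. We must show that $\alpha=0$. Note that $\alpha$ is divisible by every $\ell\in\Sigma$, so it maps to zero in $\Ext^r_P(P_{\Sigma'},(N/\ell N)^\flat)$.

\emph{Step 2: descent to a small field.}
Let $F_0$ be the field generated by the coefficients of $\Sigma'$. For a bigraded $F_0[y]$-module $M$ put
\[E^j(M)=\Ext^j_{F_0[y]}(F_0[y]_{\Sigma'},M^\flat).\]
If $M$ is a module over $F'[y]$ for a larger field $F'$, the same group may be computed over $F'[y]$. In particular $\alpha\in E^r(N)$.

The module $F_0[y]_{\Sigma'}$ has a free resolution with terms of rank at most $\kappa$. A cocycle representing $\alpha$ thus involves at most $\kappa$ homogeneous elements of $N$, and these lie in at most $\kappa$ of the summands from the definition of ``countably defined''. Hence there are a field $F_0\subset F_1\subset F$ of cardinality $\kappa$ and a countably defined $F_1[y]$-module $N_1$ such that $N_1\otimes_{F_1}F$ is a direct summand of $N$, and $\alpha$ is the image of some $\alpha_1\in E^r(N_1)$. The module $N_1$ has depth at least $r+1$, and any $r$ distinct members of $\Sigma'$ are regular on it. It suffices to prove that $\alpha_1=0$.

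\emph{Step 3: choice of a pencil.}
Extend the coefficients of $\Sigma$ to a transcendence basis of $F$. Each element of $F_1$ is algebraic over a finite part of this basis, and $|\Sigma|>\kappa$. So some $\ell\in\Sigma$ has coefficients algebraically independent over $F_1$.

Adjoin to $F$ an indeterminate $t$ and $n+1$ further indeterminates, the coefficients of a linear form $b$. Let $F^+$ be an algebraic closure of the resulting field, and put $a=\ell+tb$. Then $t$ and the coefficients of $a$ and $b$ are algebraically independent over $F_1$. Let $F_2\subset F^+$ be the algebraic closure of the field generated over $F_1$ by the coefficients of $a$ and $b$. Put
\[N_2=N_1\otimes_{F_1}F_2,\qquad M=(N_2\otimes_{F_2}F_2(t))/(a-tb).\]
By Steps 1 and 2, $\alpha_1$ maps to zero in $E^r((N_1\otimes_{F_1}F)/\ell)$, hence in $E^r((N_1\otimes_{F_1}F^+)/\ell)$. An $F_2(t)$-linear retraction $F^+\to F_2(t)$ exhibits $M$ as a direct summand of $(N_1\otimes_{F_1}F^+)/\ell$. So $\alpha_1$ maps to zero in $E^r(M)$. Likewise $N_1$ is a direct summand of $N_2$. We are reduced to showing that $E^r(N_2)\to E^r(M)$ is injective.

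\emph{Step 4: the cokernel.}
Recall McCoy's lemma: a polynomial is a zero divisor on a module of polynomials only if some nonzero element of the coefficient module is killed by all its coefficients. Consequently, a linear form with indeterminate coefficients is regular on any module of positive depth, after extension of scalars.

Let $\ell_1,\dots,\ell_{r-1}$ be distinct members of $\Sigma'$. The module $N_1/(\ell_1,\dots,\ell_{r-1})$ has depth at least $2$. Applying the previous observation first to $a$ and then to $b$ shows that $\ell_1,\dots,\ell_{r-1},a,b$ is regular on $N_2$. So Lemma~\ref{lem:pencil} applies to $N_2$, and for each $\tau$ in the pencil, $\ell_1,\dots,\ell_{r-1}$ is regular on $N_2/\tau N_2$. Moreover $N_2/\tau N_2$ has depth at least $r$.

By the lemma, $N_2\to M$ is injective, and $M/N_2$ is countably defined over $F_2$ and inherits these two properties. The induction hypothesis for $F_2$ and $\Sigma'$ gives $E^{r-1}(M/N_2)=0$. Hence $E^r(N_2)\to E^r(M)$ is injective.
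\end{proof}

\begin{corollary}\label{cor:vanish}
Let $r\le n$, let $\Sigma$ be a generic set with $|\Sigma|\ge\aleph_r$, and let $N$ be a free bigraded module. Then $\Ext^j_P(X,N^\flat)=0$ for all $j\le r$ and all $P_\Sigma$-modules $X$.
\end{corollary}
\begin{proof}
The module $N$ is defined over the prime field and has depth at least $n+1$, and any $n$ members of $\Sigma$ are linearly independent. Theorem~\ref{thm:vanish} thus settles the case $X=P_\Sigma$. In general use $\RHom_P(X,N^\flat)=\RHom_{P_\Sigma}(X,\RHom_P(P_\Sigma,N^\flat))$.
\end{proof}

\subsection{Cup-products over local rings}
Fix integers $1\le r\le n$ and a field $k$ with $|k|\ge\aleph_r$, and put $R=k[x_1,\dots,x_n]$. Choose a transcendence basis of $k$ over the prime field and two distinct members $q,c$ of it. Let $F$ be the subfield generated by all members other than $c$. Its transcendence degree is at least $\aleph_r$. Define an $R$-linear operator on $R[T]$ by
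\[(Lg)(T)=g(qT)-(c+T)g(T),\qquad\text{so that}\qquad LT^j=(q^j-c)T^j-T^{j+1}.\]
The equation $Lg=1$ has a unique formal solution, whose coefficients have poles at $c=1,q,q^2,\dots$. We will encode this equation in a flat class, and detect the powers of that class in a ring of series with only finitely many of these poles.

\begin{construction}\label{con:class}
Let $\Phi$ be the set of finite products of forms $T-u$ with $u\in Fx_1+\dots+Fx_n$, ordered by divisibility. Put
\[D=\varinjlim_{f\in\Phi}\Hom_R(R[T]/f,R).\]
This is a flat $R$-module, consisting of the functionals on $R[T]$ that vanish on some ideal $(f)$. For $f\in\Phi$ let $f'=q^{\deg f}f(T)f(T/q)\in\Phi$. Then $L$ maps $(f')$ into $(f)$, so it has a transpose $L^*:D\to D$. By the lemma below, $L^*$ is injective and $G=\coker L^*$ is flat. Let $\eta\in\Ext^1_R(G,R)$ be the pushout of
\[0\to D\xrightarrow{L^*}D\to G\to0\]
along the map $\epsilon:D\to R$, $\delta\mapsto\delta(1)$.
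\end{construction}

\begin{lemma}
The map $L^*$ is injective with flat cokernel.
\end{lemma}
\begin{proof}
It is enough to show that each map $L:R[T]/f'\to R[T]/f$ is surjective. Its dual is then a split injection of finite free modules, and $L^*$ is the filtered colimit of these duals.

Surjectivity can be checked over an algebraically closed field $K$ receiving a map from $R$. There we must find $g\in K[T]$ such that $Lg$ has prescribed jets at finitely many points. By the Chinese remainder theorem, we may choose the jets of $g$ freely at any finite set of points. On jets at $0$, the operator $L$ is triangular with nonzero diagonal entries $q^j-c$. For $t\neq0$, the jet of $Lg$ at $t$ depends only on the jets of $g$ at $t$ and $qt$. Once the first of these is fixed, a suitable choice of the second gives any desired value. Since $q$ is not a root of unity, the points $t,qt,q^2t,\dots$ are distinct, and we can solve successively along each orbit.
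\end{proof}

\begin{construction}\label{con:bounded}
Let $\Omega$ be any extension field of $k$. Extend our transcendence basis to one of $\Omega$, and let $\Omega_0\supset F$ be generated by all members other than $c$. For each $\nu\ge0$ choose a valuation ring $V_\nu$ of $\Omega$ dominating $\Omega_0[c]_{(c-q^\nu)}$, and put $\cO_d=\bigcap_{\nu\ge d}V_\nu$. An element of $\Omega_0(c)$ lies in almost all $V_\nu$. As $\Omega$ is algebraic over $\Omega_0(c)$ and valuation rings are integrally closed, $\Omega=\bigcup_d\cO_d$. Define
\[\cB_i=\bigcup_d\cO_d[[x_1,\dots,x_n,T_1,\dots,T_i]],\qquad\cB=\cB_0.\]
These are $\Omega[x]$-algebras. The pair $(\cB,(x))$ is a filtered colimit of henselian pairs, so $\cB$ is a henselian local ring with residue field $\Omega$.

Choose $F$-subspaces $U_d$ with $\cO_d=U_0\oplus\dots\oplus U_d$. Then
\begin{equation}\label{eq:flat}
\cB_i=\Big(\bigoplus_dU_d\otimes_FF[x,T_1,\dots,T_i]\Big)^\flat,
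\end{equation}
where the second grading is by total degree.
\end{construction}

The local case rests on the following statement.
\begin{theorem}\label{thm:local}
For every $\Omega$, the image of $\eta^{\otimes r}$ in $\Ext^r_R(G^{\otimes r},\cB)$ is nonzero.
\end{theorem}
To prove it we first compute the maps out of the tensor powers of $D$.

\begin{lemma}\label{lem:hartogs}
For all $i\ge0$ we have $\Hom_R(D^{\otimes i},\cB)=\cB_i$, and $\Ext^j_R(D^{\otimes i},\cB)=0$ for $0<j<r$. Under this identification $\epsilon^{\otimes i}$ corresponds to $1$, and $L^*$ in the $l$-th factor induces the operator $L_l$, namely $L$ acting in the variable $T_l$.
\end{lemma}
\begin{proof}
Write $T=T_{i+1}$ and $P=F[x_1,\dots,x_n,T]$. Each $f\in\Phi$ is homogeneous and monic in $T$. Dividing by $f$ in each degree of \eqref{eq:flat} gives $\cB_i[T]/f=\cB_{i+1}/f$. Hence
\[\RHom_R(D,\cB_i)=\Rlim_{f\in\Phi}\cB_{i+1}/f\cB_{i+1}.\]
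On the other hand $\Phi^{-1}P=\varinjlim f^{-1}P$, so $\Rlim_f f\cB_{i+1}=\RHom_P(\Phi^{-1}P,\cB_{i+1})$. We obtain a triangle
\[\RHom_P(\Phi^{-1}P,\cB_{i+1})\to\cB_{i+1}\to\RHom_R(D,\cB_i).\]
There is a generic set $\Sigma$ of $\aleph_r$ linear forms in $P$. Its members are scalar multiples of elements of $\Phi$, so $\Phi^{-1}P$ is a $P_\Sigma$-module. By \eqref{eq:flat} and Corollary~\ref{cor:vanish}, the first term of the triangle has no cohomology in degrees $\le r$. Therefore $\Hom_R(D,\cB_i)=\cB_{i+1}$, and $\Ext^j_R(D,\cB_i)=0$ for $0<j<r$. The first assertion follows by induction on $i$, using
\[\RHom_R(D^{\otimes(i+1)},\cB)=\RHom_R(D,\RHom_R(D^{\otimes i},\cB)).\]

Explicitly, $g\in\cB_i$ sends $\delta_1\otimes\dots\otimes\delta_i$ to the value of this tensor on the remainder of $g$ modulo $f(T_1),\dots,f(T_i)$, for any sufficiently divisible $f$. The remaining assertions follow, since $L_l$ maps $f'(T_l)\cB_i$ into $f(T_l)\cB_i$ and is linear over the other variables.
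\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The $r$-th tensor power of the complex $L^*:D\to D$ is a flat resolution of $G^{\otimes r}$. The class $\eta^{\otimes r}$ is represented by $\pm\epsilon^{\otimes r}$ on its top term. Consider the associated first quadrant spectral sequence
\[E_1^{p,j}=\Ext^j_R(D^{\otimes r},\cB)^{\oplus\binom rp}\Longrightarrow\Ext^{p+j}_R(G^{\otimes r},\cB).\]
By Lemma~\ref{lem:hartogs} the rows $0<j<r$ vanish, so no differential after $d_1$ hits the position $(r,0)$. Thus the edge map
\[E_2^{r,0}=\cB_r/(L_1\cB_r+\dots+L_r\cB_r)\to\Ext^r_R(G^{\otimes r},\cB)\]
is injective. It sends $1$ to the image of $\pm\eta^{\otimes r}$.

Suppose that $1=\sum L_lg_l$ with $g_l\in\cB_r$. For some $\nu$, all coefficients of all the $g_l$ lie in $V_\nu$. Set $x=0$ and pass to the residue field $K$ of $V_\nu$, in which $c=q^\nu$. Put $\lambda_j=\prod_{i<j}(q^i-c)\in K$. Since $\lambda_j=0$ for $j>\nu$, the rule $\sum a_jT^j\mapsto\sum a_j\lambda_j$ defines a functional $\lambda$ on $K[[T]]$. It satisfies $\lambda(1)=1$ and
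\[\lambda(LT^j)=(q^j-c)\lambda_j-\lambda_{j+1}=0,\]
so $\lambda\circ L=0$. Applying $\lambda$ in each of the variables $T_1,\dots,T_r$ gives $1=0$ in $K$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:main}
Let $A$ be a nonzero Noetherian $k$-algebra, each of whose local rings is essentially of finite type over an extension field of $k$. If $r$ is an integer with $0\le r\le\dim A$ and $|k|\ge\aleph_r$, then $e_A(\widehat A)\ge r$. In particular, if $|k|\ge\aleph_\omega$, then $e(A)=e_A(\widehat A)=\dim A$.
\end{corollary}
\begin{proof}
We may assume $r\ge1$. Choose a prime $\fp$ of height $n\ge r$, and a field $k\subset\Omega\subset A_\fp$ over which $A_\fp$ is essentially of finite type. After adjoining to $\Omega$ lifts of a transcendence basis of the residue field, we may assume that the residue field is finite over $\Omega$. Choose $x_1,\dots,x_n\in A$ that form a system of parameters in $A_\fp$. This makes $A$ an $R$-algebra.

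The ring $A_\fp$ is the localization of a finite type $\Omega[x]$-algebra at a quasi-finite point over the origin. Let $H$ be the henselization of $\Omega[x]_{(x)}$. By \cite[Tag 04GG]{Stacks}, the localization $A'$ of $A_\fp\otimes_{\Omega[x]}H$ at the prime lying over both maximal ideals is finite over $H$. The map $A_\fp\to A'$ is flat and local, so $\dim A'\ge n$. Since $H$ is a regular local ring of dimension $n$, the map $H\to A'$ is injective. By Theorem~\ref{thm:known}(iii) it has an $H$-linear retraction. Finally, $H$ maps to the henselian local ring $\cB$.

The composite $A\to A'\to H\to\cB$ is $R$-linear and sends $1$ to $1$. By Theorem~\ref{thm:local}, the base change of $\eta$ to $A$ therefore has nonzero $r$-th power. Lemma~\ref{lem:basic} gives $e_A(\widehat A)\ge r$. The last statement follows from the upper bound $e(A)\le\dim A$.
\end{proof}

\begin{remark}\label{rem:gap}
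Let $A$ be local and essentially of finite type over a field of cardinality $\aleph_m$. If $m\ge\dim A$, the corollary gives $e(A)=\dim A$. If $m<\dim A$, we obtain $m\le e(A)\le m+1$, and we do not determine which value occurs.
\end{remark}

\subsection{Noetherian rings of infinite dimension}
We need a variant of Nagata's construction \cite[Appendix A1, Example 1]{Nagata} that allows prescribed quotients. Let $k$ be a field, let $X_1,X_2,\dots$ be disjoint finite sets of variables, and put
\[P=k\Big[\bigcup_nX_n\Big],\qquad k_n=k\Big(\bigcup_{j\neq n}X_j\Big),\qquad P_n=k_n[X_n].\]

\begin{lemma}\label{lem:glue}
For each $n$, let $A_n\subset\Frac P$ be a localization of $P_n$, and let $\pi_n\in k[X_n]$ be a nonzero element of the Jacobson radical of $A_n$. Then $A=\bigcap_nA_n$ is a Noetherian localization of $P$. Each local ring of $A$ is a local ring of some $A_n$, each maximal ideal of $A$ contains some $\pi_n$, and $A/\pi_nA=A_n/\pi_nA_n$.
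\end{lemma}
\begin{proof}
Let $S\subset P$ be the set of elements that are units in every $A_n$. We first show that an ideal $I\subset P$ with $IA_n=A_n$ for all $n$ meets $S$.

Choose $0\neq f\in I$, and $d\ge1$ such that $f$ involves only $X_1,\dots,X_d$. For $n\le d$ choose $g_n\in I\cap A_n^\times$. Choose $d'\ge d$ such that these elements involve only $X_1,\dots,X_{d'}$. For $d<n\le d'$ put $g_n=f$, which is a unit in $A_n$. Consider
\[g=\sum_{n\le d'}g_n\prod_{j\le d',\,j\neq n}\pi_j\in I.\]
For $n\le d'$, the element $g$ is congruent modulo $\pi_n$ to a unit of $A_n$, because $\pi_j\in k_n^\times$ for $j\neq n$. So $g\in A_n^\times$, and in particular $g\neq0$. For $n>d'$ we then have $g\in k_n^\times$. Hence $g\in S$.

Each $A_n$ is a localization of $S^{-1}P$, and we have shown that each prime of $S^{-1}P$ survives in some $A_n$. A domain is the intersection of its local rings, so $S^{-1}P=A$. The claims about local rings and maximal ideals follow. A prime containing $\pi_n$ cannot survive in $A_j$ for $j\neq n$. So the localization $A/\pi_nA\to A_n/\pi_nA_n$ is surjective on spectra, and is therefore an isomorphism.

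Finally, let $J\subset A$ be an ideal and $0\neq f\in J$. Then $f$ is a unit in almost all $A_n$. For each of the remaining $n$, choose finitely many elements of $J$ that generate $JA_n$. Together with $f$ they generate $J$ at every prime, so $J$ is finitely generated.
\end{proof}

Taking $|X_n|=n$ and $A_n=(P_n)_{(X_n)}$ gives Nagata's ring. It has infinite dimension, and its cardinality is $\max(|k|,\aleph_0)$. By Corollary~\ref{cor:main} and Theorem~\ref{thm:known}(ii), it has a non-descendable faithfully flat algebra if and only if $|k|\ge\aleph_\omega$. A different choice of the $A_n$ gives an example with Noetherian target.

\begin{corollary}\label{cor:etale}
Let $k$ be a field with $|k|\ge\aleph_\omega$. There is a faithfully flat, ind-\'etale map $A\to B$ of regular Noetherian domains, both localizations of $k[x_1,x_2,\dots]$, such that neither $A\to B$ nor $A\to\prod_\fp A_\fp$ is descendable.
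\end{corollary}
\begin{proof}
Take $X_n=\{t_n,x_{n1},\dots,x_{nn}\}$, $\pi_n=t_n$ and $A_n=(1+t_nP_n)^{-1}P_n$. Lemma~\ref{lem:glue} gives a regular Noetherian domain $A$ with
\[A/t_nA=k_n[x_{n1},\dots,x_{nn}].\]
The base change of $\prod_\fp A_\fp$ to $A/t_nA$ is $\prod_{\fp\ni t_n}A_\fp/t_nA_\fp$, a product of local algebras. It splits the classes of Theorem~\ref{thm:poly}. By Lemma~\ref{lem:basic}, $A\to\prod_\fp A_\fp$ has exponent at least $n$ for every $n$.

To construct $B$, choose a monic polynomial $p_n$ of degree $2^n$ with $2^n$ distinct roots in $k$. Let $X_n'=\{u_n,x_{n1},\dots,x_{nn}\}$, and form $P'$, $k_n'$ and $P_n'$ from these sets of variables. Embed $P$ in $P'$ by $t_n=p_n(u_n)$. The ring $P_n'/t_n$ is a product of $2^n$ copies of $R_n'=k_n'[x_{n1},\dots,x_{nn}]$. Matching these copies with the factors of
\[Z_n=Z(R_n';x_{n1},\dots,x_{nn},k)\]
makes $Z_n$ a localization of $P_n'/t_n$. Let $B_n$ be obtained from $P_n'$ by inverting every element whose image in $Z_n$ is a unit. Then $t_n$ lies in the Jacobson radical of $B_n$, we have $B_n/t_nB_n=Z_n$, and $A_n\subset B_n$. By Lemma~\ref{lem:glue}, $B=\bigcap B_n$ is a regular Noetherian domain containing $A$, and $B/t_nB=Z_n$.

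The ring $B$ is a localization of
\[A\otimes_PP'=A[u_1,u_2,\dots]/(p_n(u_n)-t_n:n\ge1).\]
The derivative $dp_n/du_n$ is a unit modulo $t_n$, hence a unit in $B_n$. It is also a nonzero element of $k_j'$ for $j\neq n$. So it is a unit in $B$, and $A\to B$ is ind-\'etale. Every maximal ideal of $A$ contains some $t_n$, and $A/t_nA\to Z_n$ is faithfully flat. Thus $A\to B$ is faithfully flat.

Finally, $Z_n$ is an algebra over $Z(A/t_nA;x_{n1},\dots,x_{nn},k)$, so it splits the classes of Theorem~\ref{thm:poly} for $K=k_n$ and $S=k$. Hence $e_A(B)\ge n$ for every $n$.
\end{proof}

We end by showing that infinite dimension and a large ground field do not suffice on their own. The method, building a ring by transfinite induction inside prescribed completions, is in the style of Heitmann \cite{Heitmann}.

\begin{proposition}\label{prop:sharp}
Every field $k$ is contained in a Noetherian domain $A$ with $\dim A=\infty$ and $e(A)\le1$.
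\end{proposition}
\begin{proof}
Choose an extension field $\Omega$ of $k$ of cardinality $\mu=2^{\max(|k|,\aleph_0)}$. For $n\ge1$ put $\Lambda_n=\Omega[[x_1,\dots,x_n]]$ and $Q_n=\Frac\Lambda_n$. These rings also have cardinality $\mu$. Let $\Lambda=\prod\Lambda_n$, and let $Q=\Lambda+\bigoplus Q_n$ be the ring of sequences in $\prod Q_n$ that lie in $\Lambda_n$ for almost all $n$.

Let $K\subset Q$ be a subfield with $|K|<\mu$, and let $f\in\bigoplus Q_n$. Nonzero elements of $K$ are units in almost all $\Lambda_n$. For each $n$, a cardinality count gives $s_n\in\Omega$ with two properties:
\begin{enumerate}
\item $t_n=f_n+s_n$ is transcendental over the image of $K$ in $Q_n$;
\item $s_n$ is transcendental over the field generated by the residues of those elements of this image that lie in $\Lambda_n$.
\end{enumerate}
Put $t=(t_n)$. If $p$ is a nonzero polynomial over $K$, then $p(t)$ is nonzero in every $Q_n$ by (i), and is a unit in almost all $\Lambda_n$ by (ii). So $K(t)$ is again a subfield of $Q$, and $t\equiv f$ modulo $\Lambda$.

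Start from $k$ and perform this step for each $f$, in a sequence of length $\mu$, taking unions at limit stages. All intermediate fields have cardinality less than $\mu$. We obtain a subfield $K\subset Q$ with $K+\Lambda=Q$. Put $A=K\cap\Lambda$.

The quotient $\Lambda/A\cong Q/K$ is a $K$-vector space. So for $0\neq a\in A$ we have $A/aA=\Lambda/a\Lambda$, which is a finite product of quotients of the $\Lambda_n$. Hence $A$ is Noetherian. If $f$ equals $x_1^{-1}$ in position $n$ and $0$ elsewhere, the corresponding $t$ satisfies $t^{-1}\in A$ and $A/t^{-1}A=\Lambda_n/x_1\Lambda_n$. Thus $\dim A=\infty$.

Being torsion-free and divisible, $\Lambda/A$ is an injective $A$-module. Together with \eqref{eq:matlis}, this gives $\Ext^2_A(G,A)=0$ for every flat $G$. Therefore $e(A)\le1$.
\end{proof}

\end{document}
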